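\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\alt}{\widetilde{\alpha}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\bs}{\par\bigskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large Inclusions between Hodge Ideals of $\Q$-Divisors}
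\bsn
\vbox{\noindent\narrower\small
{\bf Abstract.} Let $D$ be an effective $\Q$-divisor with support $Z$ on a smooth complex algebraic variety. We prove that its Hodge ideals satisfy $I_{k+1}(D)\subset I_k(D)$ for every $k\ges0$. This answers a question of M.\,Musta\c{t}\u{a} and M.\,Popa. For $D=\al Z$ with $\al\in(0,1]$, we show moreover that the partial derivatives of any section of $I_{k+1}(D)$ belong to $I_k(D)$. Hence the vanishing order of the Hodge ideals increases strictly once it is positive, and the Jacobian ideal of $Z$ annihilates the higher direct images of the twisted logarithmic forms on a resolution. For two coefficients $\al,\be\in(0,1]$, we prove that $I_l(\be Z)\subset I_k(\al Z)$ if $l+\be\ges 2k+\al$. This condition is optimal whenever $\al>\frac12$ and $\be\ne\al$.\par}
\ms\bs
\centerline{\bf Introduction}
\bsn
Let $D$ be an effective $\Q$-divisor on a smooth complex algebraic variety $X$, and let $Z$ be its support with the reduced structure. Write locally $D=\al\,{\rm div}(h)$ and $Z={\rm div}(f)$ with $\al\in\Q_{>0}$ and $h,f\in\OO_X$. By M.\,Saito's theory \cite{mhm}, the $\D_X$-module $\M(D):=\OO_X(*Z)h^{-\al}$ carries a {\it Hodge filtration} $F$. M.\,Musta\c{t}\u{a} and M.\,Popa \cite{MP1}, \cite{MP2} defined the {\it Hodge ideals} $I_k(D)\subset\OO_X$ by
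$$F_k\M(D)=I_k(D)\,f^{-k}h^{-\al}\quad(k\ges0).\leqno(1)$$
The first one is the multiplier ideal of $(1{-}\varepsilon)D$ for $0<\varepsilon\ll1$.
\sk
For $D=Z$ these ideals form a decreasing sequence \cite[Prop.\,13.1]{MP1}. The reason is that $\OO_X(*Z)/\OO_X$ underlies a mixed Hodge module {\it supported on} $Z$, so that its graded pieces are annihilated by $f$, see \cite[Lem.\,3.2.6]{mhp}. This argument does not apply to non-integral coefficients, and the question whether the sequence is always decreasing was left open in \cite{MP2}. (See \cite{Po} for a survey of the subject.) For $D=\al Z$ with $\al\in(0,1]$, the inclusion is known {\it modulo} $f$. Indeed, we have
$$I_k(\al Z)+(f)=\widetilde V^{k+\al}\OO_X+(f),\leqno(2)$$
where $\widetilde V$ is the decreasing {\it microlocal} $V$-filtration, see \cite{MP3}, and \cite{hi} for $\al=1$. We are not aware of a stronger general statement in the literature. Our first result answers the question for arbitrary $D$.
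\msn
{\bf Theorem~1.} {\it For any effective $\Q$-divisor $D$ on $X$, we have}
$$I_{k+1}(D)\subset I_k(D)\quad(\forall\,k\ges0).\leqno(3)$$
\sk
Equivalently, $\Gr^F_k\M(D)$ is an $\OO_Z$-module for $k\ges1$. We deduce this from a statement about mixed Hodge modules, see Theorem~2.1 below. The proof uses an explicit operator on the direct image by the graph embedding, which preserves the $V$-filtration and lowers the Hodge filtration by one.
\sk
If all the coefficients of $D$ are equal, more is true. The following seems to be new even for $D=Z$.
\msn
{\bf Theorem~2.} {\it Let $Z$ be a reduced divisor, and $\al\in\Q\cap(0,1]$. For any local vector field $\xi$ on $X$, we have}
$$\xi\bigl(I_{k+1}(\al Z)\bigr)\subset I_k(\al Z)\quad(\forall\,k\ges0).\leqno(4)$$
\sk
Let $\ord_x$ denote the vanishing order of an ideal at a point $x$. Let $\alt_{Z,x}$ be the {\it minimal exponent} of $Z$ at a singular point $x$, that is, the smallest root of $b_{f,x}(-s)/(1{-}s)$ with $b_{f,x}(s)$ the local Bernstein-Sato polynomial.
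\msn
{\bf Corollary~1.} {\it In the notation of Theorem~$2$, we have $\ord_xI_{k+1}(\al Z)>\ord_xI_k(\al Z)$ unless both sides vanish. In particular,}
$$\ord_xI_k(\al Z)\ges k+\al-\alt_{Z,x}\quad(\forall\,k\ges0,\ x\in{\rm Sing}\,Z).\leqno(5)$$
\sk
There is also a consequence whose statement does not involve $\D$-modules. Let $\pi:Y\to X$ be a projective log resolution of $(X,Z)$ which is an isomorphism over $X\setminus Z$. Put $E:=\pi^{-1}(Z)_{\rm red}$.
\msn
{\bf Corollary~2.} {\it For any effective $\Q$-divisor $D$ with support $Z$, the sheaves
$$R^q\pi_*\bigl(\Omega_Y^p(\log E)(-\lceil\pi^*D\rceil)\bigr)\quad(p\ges0,\ q\ges1)\leqno(6)$$
are annihilated by $f$. If $D=\al Z$ with $\al\in(0,1]$, they are annihilated also by the partial derivatives of $f$.}
\ms
We next let the coefficient vary. Unlike the multiplier ideals, the $I_k(\al Z)$ need not decrease with $\al$, and they can move continuously. This was observed for the cusp in \cite{MP2}, and is studied further in \cite{JKSY}, \cite{DY}, \cite{Zh2}. In view of (2) and (3), one might expect that raising $k$ by a fixed amount restores the inclusion. In fact one has to {\it double} it.
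\msn
{\bf Theorem~3.} {\it Let $\al,\be\in\Q\cap(0,1]$, and let $k,l$ be non-negative integers.
\sk\noindent
{\rm(i)} If $l+\be\ges2k+\al$, then for any reduced divisor $Z$ on any $X$ we have
$$I_l(\be Z)\subset I_k(\al Z).\leqno(7)$$
{\rm(ii)} If $l+\be<2k+\al$ with $\al>\frac12$ and $\be\ne\al$, then $(7)$ fails for the curve $Z=\{x^2+y^d=0\}\subset\C^2$ with $d$ odd and sufficiently large.}
\ms
For $\be=\al$, the inclusion (7) holds for every $Z$ if and only if $l\ges k$, by Theorem~1 and Corollary~1 (applied to a node of a plane curve). So all the inclusions (7) valid for every $Z$ are determined when $\al>\frac12$. We do not determine the optimal condition for $\al\les\frac12$. We also do not know whether Theorem~2 extends to divisors with unequal coefficients in $(0,1]$.
\sk
Section~1 collects the facts about the Hodge filtration and the $V$-filtration that we use. Section~2 contains the proofs of the inclusions and of the two corollaries. In Section~3 we construct the examples proving Theorem~3\,(ii).
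\bs\bs
\vbox{\centerline{\bf 1. Preliminaries}
\bsn
Here we fix the notation and state the results quoted from the literature. All our assertions are local on $X$, and we use left $\D$-modules.}
\msn
{\bf 1.1.~Hodge ideals.} Set $U:=X\setminus Z$. By its construction in \cite{MP2}, $(\M(D),F)$ is a direct factor of the filtered $\D_X$-module underlying a mixed Hodge module. (The latter is the direct image of the constant Hodge module on a cyclic \'etale covering of $U$.) The function $f$ acts bijectively on $\M(D)$, and
$$F_{-1}\M(D)=0,\qquad F_0\M(D)|_U=\M(D)|_U.\leqno(1.1.1)$$
\msn
{\bf 1.2.~Graph embedding.} Let $(\M,F)$ be a direct factor of the filtered $\D_X$-module underlying a mixed Hodge module, and let $f\in\OO_X$. Let $t$ be the coordinate of $\C$. The direct image of $\M$ by the graph embedding $X\to X\times\C$ of $f$ is
$$\M_f=\textstyle\bigoplus_{j\ges0}\M\,\dd_t^j,\qquad F_k\M_f=\bigoplus_{j\ges0}(F_{k-j}\M)\,\dd_t^j.\leqno(1.2.1)$$
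We view it as a sheaf on $X$, and omit the usual shift of $F$ by one. For $v\in\M$ and a vector field $\xi$ on $X$, we have
$$t(v\dd_t^j)=fv\,\dd_t^j-jv\,\dd_t^{j-1},\qquad\xi(v\dd_t^j)=(\xi v)\,\dd_t^j-\xi(f)v\,\dd_t^{j+1},\leqno(1.2.2)$$
while $\OO_X$ and $\dd_t$ act by multiplication. In particular,
$$(f-t)(v\dd_t^j)=jv\,\dd_t^{j-1}.\leqno(1.2.3)$$
\sk
Let $V$ be the filtration of Kashiwara \cite{Ka2} and Malgrange \cite{Ma} on $\M_f$ along $t=0$. It is a decreasing, exhaustive, discrete filtration by $\D_X$-submodules indexed by $\Q$. It satisfies $tV^{\ga}\subset V^{\ga+1}$ and $\dd_tV^{\ga}\subset V^{\ga-1}$, and $\dd_tt-\ga$ is nilpotent on $\Gr_V^{\ga}$. Consequently we have the bijections
$$t:\Gr_V^{\ga}\overset{\sim}{\longrightarrow}\Gr_V^{\ga+1},\qquad\dd_t:\Gr_V^{\ga+1}\overset{\sim}{\longrightarrow}\Gr_V^{\ga}\qquad(\ga\ne0).\leqno(1.2.4)$$
We write $F_kV^{\ga}$ for $F_k\cap V^{\ga}$.
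\msn
{\bf 1.3.~Compatibility of the two filtrations.} We use three properties of mixed Hodge modules, see \cite[3.2.1, \S5.1]{mhp} and \cite[\S2]{mhm}. All of them pass to direct factors. The first two are the bijections
$$t:F_kV^{\ga}\M_f\overset{\sim}{\longrightarrow}F_kV^{\ga+1}\M_f\quad(\ga>0),\leqno(1.3.1)$$
$$\dd_t:F_{k-1}\Gr_V^{\ga+1}\M_f\overset{\sim}{\longrightarrow}F_k\Gr_V^{\ga}\M_f\quad(\ga<0).\leqno(1.3.2)$$
The third is that $t:\Gr_V^0\M_f\to\Gr_V^1\M_f$ is {\it strictly} compatible with $F$, since it comes from the morphism ${\rm Var}$ of mixed Hodge modules. The next lemma is a standard consequence, compare \cite[3.2.2--3]{mhp}.
\msn
{\bf Lemma~1.3.} {\it Assume $f$ acts bijectively on $\M$.
\sk\noindent
{\rm(a)} For any $m\in F_k\M$, there is locally $u=\sum_jv_j\dd_t^j\in F_kV^0\M_f$ with $v_0=m$.
\sk\noindent
{\rm(b)} If $u\in V^0\M_f$ and $t^au\in F_k\M_f$ for some $a\ges0$, then $u\in F_k\M_f$.}
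\msn
{\it Proof.} By (1.3.2) we have $F_kV^{\ga}\subset F_kV^{>\ga}+\dd_t\M_f$ for $\ga<0$. Since $V$ is discrete and exhaustive, we get $F_k\M_f\subset F_kV^0+\dd_t\M_f$. Applying this to $m\,\dd_t^0$ gives (a).
\sk
By (1.2.3) the operator $f-t$ is locally nilpotent. It commutes with $f$, so $t$ acts bijectively on $\M_f$. It also induces bijections $\M_f/V^0\to\M_f/V^1$ and $V^{>0}\to V^{>1}$ by (1.2.4) and (1.3.1). Hence $t:\Gr_V^0\to\Gr_V^1$ is bijective, and it is a filtered isomorphism by strictness. Thus (1.3.1) holds also for $\ga=0$. In the situation of (b) we then have $t^au\in F_kV^a=t^aF_kV^0$, and the injectivity of $t$ implies $u\in F_k$. This proves Lemma~1.3.
\msn
{\bf 1.4.~The case of equal coefficients.} Let $f$ be a reduced equation of $Z$. Let $\B_f=\OO_X[\dd_t]$ be the module (1.2.1) for $\M=\OO_X$, so that $F$ is the filtration by the degree in $\dd_t$. The roots of the Bernstein-Sato polynomial are negative \cite{Ka1}, which means that
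$$\OO_X\subset V^{>0}\B_f.\leqno(1.4.1)$$
Put $(\al)_j:=\al(\al{+}1)\cdots(\al{+}j{-}1)$ with $(\al)_0:=1$. Define
$$\ev_{\al}:\B_f\to\M(\al Z)=\OO_X(*Z)f^{-\al},\qquad v\dd_t^j\mapsto(\al)_j\,vf^{-\al-j}.\leqno(1.4.2)$$
This is $\D_X$-linear by (1.2.2).
\msn
{\bf Theorem~1.4} (\cite[Thm.\,A$'$ and Cor.\,C]{MP3}). {\it For $\al\in\Q\cap(0,1]$ and $k\ges0$, we have $F_k\M(\al Z)=\ev_{\al}(F_kV^{\al}\B_f)$, that is,
$$I_k(\al Z)=\bigl\{\textstyle\sum_{j=0}^k(\al)_jf^{k-j}v_j\ \big|\ \sum_{j=0}^kv_j\dd_t^j\in V^{\al}\B_f\bigr\}.\leqno(1.4.3)$$
Moreover, $I_k(\al Z)_x=\OO_{X,x}$ at $x\in{\rm Sing}\,Z$ if and only if $k+\al\les\alt_{Z,x}$.}
\msn
{\bf 1.5.~Logarithmic forms.} Let $\nabla$ be the differential of the de Rham complex of $\M(D)$. Locally on $X$, the sheaf (6) is isomorphic as an $\OO_X$-module to the middle cohomology of
$$\Omega_X^{p+q-1}\otimes\Gr^F_{q-1}\M(D)\overset{\nabla}{\to}\Omega_X^{p+q}\otimes\Gr^F_q\M(D)\overset{\nabla}{\to}\Omega_X^{p+q+1}\otimes\Gr^F_{q+1}\M(D).\leqno(1.5.1)$$
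Indeed, $(\M(D),F)$ is the direct image of $(\M(\pi^*D),F)$. The graded piece $\Gr^F_{-p}$ of the de Rham complex of the latter is quasi-isomorphic to $\Omega_Y^p(\log E)(-\lceil\pi^*D\rceil)$ placed in degree $p$, see \cite{MP2} and \cite[Prop.\,3.11]{mhm}. These graded pieces commute with proper direct images by \cite[2.3.7]{mhp}.
\bs\bs
\vbox{\centerline{\bf 2. Proof of the main theorems}
\bsn
We first prove a general form of Theorem~1. The other inclusions are then obtained from three operators on $\B_f$.}
\msn
{\bf 2.1.~Proof of Theorem~1.} By (1), the inclusion (3) means that $fF_{k+1}\M(D)\subset F_k\M(D)$. In view of 1.1, it is the case $w=0$ of the following.
\msn
{\bf Theorem~2.1.} {\it Let $(\M,F)$ and $f$ be as in $1.2$. Assume $f$ acts bijectively on $\M$, and $\Gr^F_j\M$ vanishes on $U:=\{f\ne0\}$ for $j\notin[0,w]$, where $w$ is a non-negative integer. Then}
$$f^{w+1}F_{k+1}\M\subset F_k\M\quad(\forall\,k\ges w).\leqno(2.1.1)$$
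\msn
{\it Proof.} For an integer $c$, consider the operator
$$L_c:=cf-\dd_tt\,(f-t)\quad\hbox{on}\quad\M_f.$$
It preserves $V^0\M_f$, since $f$, $t$ and $\dd_tt$ do. By (1.2.2) and (1.2.3) we have
$$\dd_tt\,(f-t)(v\dd_t^j)=jfv\,\dd_t^j-j(j{-}1)v\,\dd_t^{j-1},$$
and therefore
$$L_c\bigl(\textstyle\sum_jv_j\dd_t^j\bigr)=\sum_j\bigl((c-j)fv_j+j(j{+}1)v_{j+1}\bigr)\dd_t^j.\leqno(2.1.2)$$
If $v_j\in F_{k+1-j}\M$ for all $j$, the terms $v_{j+1}\dd_t^j$ belong to $F_k\M_f$. So $L_c$ preserves $F$, and acts as multiplication by $(c-j)f$ on the $j$th summand of
$$\Gr^F_{k+1}\M_f=\textstyle\bigoplus_{j\ges0}(\Gr^F_{k+1-j}\M)\,\dd_t^j.\leqno(2.1.3)$$
On $U$ this summand vanishes unless $k{+}1{-}w\les j\les k{+}1$. Hence
$$L:=\textstyle\prod_{c=k+1-w}^{k+1}L_c$$
annihilates the restriction of (2.1.3) to $U$.
\sk
Now let $m\in F_{k+1}\M$. Choose $u\in F_{k+1}V^0\M_f$ with $v_0=m$ by Lemma~1.3\,(a). The class of $Lu$ in the coherent sheaf (2.1.3) vanishes on $U$, so it is annihilated by some power $f^a$. Since $t$ acts on (2.1.3) as $f$, we get $t^aLu\in F_k\M_f$. As $Lu\in V^0\M_f$, Lemma~1.3\,(b) gives $Lu\in F_k\M_f$. In particular, the coefficient of $\dd_t^0$ in $Lu$ belongs to $F_k\M$. By (2.1.2) this coefficient is
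$$\bigl(\textstyle\prod_{c=k+1-w}^{k+1}c\bigr)f^{w+1}m,$$
and the constant is nonzero because $k\ges w$. This proves Theorem~2.1, and hence Theorem~1.
\msn
{\bf 2.2.~Three operators.} We use the notation of 1.4. Let $\xi$ be a vector field on $X$. For $u=\sum_jv_j\dd_t^j\in\B_f$, set
$$\theta u:=\textstyle\sum_jjv_j\dd_t^j,\qquad\xi'u:=\sum_j\xi(v_j)\dd_t^j,\qquad\sigma u:=\sum_{j\ges1}v_j\dd_t^{j-1}.$$
The operator $\sigma$ is a truncation of the $\dd_t^{-1}$ used in the definition of the microlocal $V$-filtration \cite{mic}.
\msn
{\bf Lemma~2.2.} {\it For any $\ga\in\Q$, we have in $\B_f$}
$$\theta V^{\ga}\subset V^{\ga-1},\qquad\xi'V^{\ga}\subset V^{\ga-1},\qquad\sigma V^{\ga}\subset V^{\min(\ga+1,1)},\leqno(2.2.1)$$
$$f\OO_X+\xi(f)\OO_X\subset V^1.\leqno(2.2.2)$$
\msn
{\it Proof.} The first two inclusions follow from the identities $\theta=\dd_t(f-t)$ and $\xi'=\xi+\xi(f)\dd_t$. For the third we may assume $\ga\les0$. Let $u\in V^{\ga}$. Then
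$$\dd_t\sigma u=u-v_0\in V^{\ga}$$
by (1.4.1). If $\sigma u\notin V^{\ga+1}$, it has a nonzero class in $\Gr_V^{\delta}$ for some $\delta<\ga+1\les1$. By (1.2.4), $\dd_t\sigma u$ then has a nonzero class in $\Gr_V^{\delta-1}$. This is impossible, since $\delta-1<\ga$.
\sk
Finally, for the section $1\in\OO_X\subset V^0\B_f$ we have $f=t\cdot1$ and $\xi(f)=-\sigma(\xi\cdot1)$ by (1.2.2). Both belong to the $\OO_X$-module $V^1$. This proves Lemma~2.2.
\msn
{\bf 2.3.~Proof of Theorem~2.} Let $g\in I_{k+1}(\al Z)$, and put $m:=gf^{-k-1-\al}$. We have
$$\xi(g)f^{-k-\al}=\xi(fm)+(k{+}\al)\xi(f)m.$$
So Theorem~2 is equivalent to
$$\xi(fm)+(k{+}\al)\xi(f)m\in F_k\M(\al Z)\quad\hbox{for}\quad m\in F_{k+1}\M(\al Z).\leqno(2.3.1)$$
\sk
By Theorem~1.4 we can write $m=\ev_{\al}(u)$ with $u=\sum_{j=0}^{k+1}v_j\dd_t^j\in V^{\al}\B_f$. Set
$$u_1:=\sigma(\theta-k-1)u,\qquad u_2:=\sigma\xi'u.$$
The operator $\theta-k-1$ removes the term of degree $k{+}1$. Since $\al\les1$, the inclusions (2.2.1) give
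$$u_1\in F_{k-1}V^{\al}\B_f,\qquad u_2\in F_kV^{\al}\B_f,\leqno(2.3.2)$$
where $u_1=0$ if $k=0$. From $(\al)_j=(j{+}\al{-}1)(\al)_{j-1}$ for $j\ges1$, we get
$$\aligned fm&=\ev_{\al}\bigl(\sigma(\theta+\al-1)u\bigr)+v_0f^{1-\al}\\&=\ev_{\al}\bigl((k{+}\al)\sigma u+u_1\bigr)+v_0f^{1-\al}.\endaligned\leqno(2.3.3)$$
We apply $\xi$ to this equality, using the $\D_X$-linearity of $\ev_{\al}$ and the identities
$$\aligned\xi(\sigma u)&=u_2-\xi(f)(u-v_0),\\ \xi(v_0f^{1-\al})&=\ev_{\al}\bigl(f\xi(v_0)+(1{-}\al)\xi(f)v_0\bigr).\endaligned$$
The first one holds because $\xi=\xi'-\xi(f)\dd_t$ and $\xi'$ commutes with $\sigma$. The result is
$$\xi(fm)+(k{+}\al)\xi(f)m=\ev_{\al}\bigl(\xi u_1+(k{+}\al)u_2+f\xi(v_0)+(k{+}1)\xi(f)v_0\bigr).\leqno(2.3.4)$$
Each of the four terms inside $\ev_{\al}$ belongs to $F_kV^{\al}\B_f$ by (2.3.2) and (2.2.2). So (2.3.1) follows from Theorem~1.4, and Theorem~2 is proved.
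\msn
{\bf 2.4.~Proof of Corollary~1.} Put $a_k:=\ord_xI_k(\al Z)$. If $a_{k+1}=0$, then $a_k=0$ by Theorem~1. Otherwise take $g\in I_{k+1}(\al Z)_x$ of order $a_{k+1}$. Some partial derivative of $g$ has order $a_{k+1}-1$, so $a_k\les a_{k+1}-1$ by Theorem~2.
\sk
By the last assertion of Theorem~1.4, the smallest $k$ with $a_k>0$ is $k_0:=\lfloor\alt_{Z,x}-\al\rfloor+1$. Hence $a_k\ges k-k_0+1\ges k+\al-\alt_{Z,x}$ for all $k\ges0$. This proves Corollary~1.
\msn
{\bf 2.5.~Proof of Corollary~2.} By 1.5, the sheaf (6) is a subquotient of $\Omega_X^{p+q}\otimes\Gr^F_q\M(D)$ with $q\ges1$. So it is annihilated by $f$ according to Theorem~1.
\sk
Assume $D=\al Z$. Take local coordinates $x_1,\dots,x_n$, and put $\dd_i:=\dd_{x_i}$ and $f_i:=\dd_if$. We let $\dd_i$ act on the coefficients of forms, and denote by $\iota_i$ the interior product with $\dd_i$. Write $\equiv$ for congruence modulo $\Omega_X^{\bullet}\otimes F_{q-1}\M(D)$. A cohomology class of (1.5.1) is represented locally by
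$$\eta\in\Omega_X^{p+q}\otimes F_q\M(D)\quad\hbox{with}\quad\nabla\eta\in\Omega_X^{p+q+1}\otimes F_q\M(D).$$
Theorem~1 gives $f\eta\equiv0$ and $f\nabla\eta\equiv0$. In particular, $\nabla(f\eta)\equiv\ddd f{\wedge}\eta$. On the other hand, (2.3.1) with $k=q-1$ reads
$$\dd_i(f\eta)\equiv-(q{-}1{+}\al)f_i\eta.\leqno(2.5.1)$$
It implies $\nabla(f\eta)\equiv-(q{-}1{+}\al)\,\ddd f{\wedge}\eta$. Since $q+\al\ne0$, the two expressions for $\nabla(f\eta)$ force $\nabla(f\eta)\equiv0$. From (2.5.1) and the formula $\dd_i=\nabla\iota_i+\iota_i\nabla$ we then obtain
$$-(q{-}1{+}\al)f_i\eta\equiv\nabla\bigl(\iota_i(f\eta)\bigr),\qquad\iota_i(f\eta)\in\Omega_X^{p+q-1}\otimes F_{q-1}\M(D).$$
As $q-1+\al>0$, the class of $f_i\eta$ vanishes. This proves Corollary~2.
\msn
{\bf 2.6.~Proof of Theorem~3\,(i).} The hypothesis implies $l\ges2k$, since $\be-\al<1$. By (1.4.3) it is enough to show that
$$f^{l-j}v_j\in I_k(\al Z)\quad(0\les j\les l)\quad\hbox{if}\quad u=\textstyle\sum_{j=0}^lv_j\dd_t^j\in V^{\be}\B_f.\leqno(2.6.1)$$
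We have $f^{k+1}\in I_k(\al Z)$ by (2.2.2) and (1.4.3). This settles the case $j<l-k$.
\sk
Let $j=l-k+i$ with $0\les i\les k$. Take the polynomial $P$ of degree $k$ which has value $1$ at $j$ and vanishes at the other integers of $[l{-}k,l]$. Since $\sigma^{l-k}$ annihilates the terms of degree less than $l-k$, we get from (2.2.1)
$$v_j\dd_t^i=\sigma^{l-k}P(\theta)u\in\sigma^{l-k}V^{\be-k}\subset V^{\min(\be+l-2k,\,1)}\subset V^{\al}.$$
Then (1.4.3) gives $(\al)_if^{k-i}v_j\in I_k(\al Z)$. This is (2.6.1), because $k-i=l-j$ and $(\al)_i\ne0$. Theorem~3\,(i) is thus proved.
\bs\bs
\vbox{\centerline{\bf 3. Examples and Remarks}
\bsn
We prove Theorem~3\,(ii) by means of an integral which vanishes on the elements of low weight in the Hodge filtration.}
\msn
{\bf 3.1.~An integral test.} Let $f=x^2+y^d$ with $d\ges3$ odd. Define the {\it weight} by
$$\wt(x^ay^bf^{-c}):=\tfrac{a+1}2+\tfrac{b+1}d-c.$$
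The operators $\dd_x$ and $\dd_y$ lower it by $\frac12$ and $\frac1d$ respectively. Let $\OO^{\ges\ga}$ be the ideal generated by the monomials $x^ay^b$ of weight at least $\ga$. For $\al\in\Q\cap(0,1]$, the formula of M.\,Zhang \cite{Zh1} for weighted homogeneous isolated singularities (due to Saito \cite{mos} for $\al=1$) states that at the origin
$$F_k\M(\al Z)=\textstyle\sum_{i=0}^kF_{k-i}\D_X\bigl(\OO^{\ges\al+i}f^{-\al-i}\bigr).\leqno(3.1.1)$$
\msn
{\bf Lemma~3.1.} {\it Let $g\in I_k(\al Z)$ be a weighted homogeneous polynomial, and put $m:=gf^{-k-\al}$. If $\wt(m)<-\frac kd$, then $\int_{\R}m(x,1)\,\ddd x=0$.}
\msn
{\it Proof.} In (3.1.1) we can move the derivatives to the left of the functions. So $m$ is a finite sum of terms
$$\dd_x^a\dd_y^b(g_{a,b,i}f^{-\al-i})\quad\hbox{with}\quad a+b\les k-i,\quad g_{a,b,i}\in\OO^{\ges\al+i}.$$
Taking weighted homogeneous parts, we may assume that the $g_{a,b,i}$ are weighted homogeneous polynomials and that every term has weight $\wt(m)$. If $g_{a,b,i}\ne0$, then $\wt(m)+\frac a2+\frac bd\ges0$, and hence $a\ges1$. Thus $m=\dd_xm'$ with $m'$ of weight $\wt(m)+\frac12<\frac12$.
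\sk
If $x^ay^bf^{-c}$ has weight $\ga$, then $a-2c<2\ga-1$. It follows that $m(x,1)$ is integrable, and that $m'(x,1)\to0$ as $x\to\pm\infty$. This proves Lemma~3.1.
\msn
{\bf 3.2.~Two integrals.} Put $\varphi_a:=(1+x^2)^{-a}$ and $c_k:=(-1)^k\sqrt{\pi}\,(2k)!/k!$. For complex $a,b$ with ${\rm Re}(a+b+k)>\frac12$, we have
$$\int_{\R}\varphi_a\,\dd_x^{2k}\varphi_b\,\ddd x=c_k\,(a)_k\,(b)_k\,\frac{\Gamma(a+b+k-\frac12)}{\Gamma(a+b+2k)}.\leqno(3.2.1)$$
Both sides are holomorphic on this domain, so it is enough to check this for large real $a,b$. Differentiating the identity
$$\int_{\R}e^{-rx^2}e^{-s(x+z)^2}\ddd x=\sqrt{\pi}\,(r+s)^{-1/2}e^{-rsz^2/(r+s)}\quad(r,s>0)$$
$2k$ times at $z=0$, we find
$$\int_{\R}e^{-rx^2}\dd_x^{2k}e^{-sx^2}\ddd x=c_k(rs)^k(r+s)^{-k-1/2}.$$
Since $\Gamma(a)\varphi_a=\int_0^{\infty}e^{-r(1+x^2)}r^{a-1}\ddd r$, the left-hand side of (3.2.1) equals
$$\frac{c_k}{\Gamma(a)\Gamma(b)}\int_0^{\infty}\!\!\int_0^{\infty}e^{-r-s}r^{a+k-1}s^{b+k-1}(r+s)^{-k-1/2}\ddd r\,\ddd s.$$
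The double integral is $B(a{+}k,b{+}k)\,\Gamma(a{+}b{+}k{-}\frac12)$ with $B$ the beta function. So (3.2.1) follows.
\sk
For $k\ges1$ we substitute $\dd_x\varphi_b=-2b\,x\varphi_{b+1}$ and divide by $-2b$. This gives
$$\int_{\R}\varphi_a\,\dd_x^{2k-1}(x\varphi_{b+1})\,\ddd x=-\frac{c_k}2\,(a)_k\,(b{+}1)_{k-1}\,\frac{\Gamma(a+b+k-\frac12)}{\Gamma(a+b+2k)}\leqno(3.2.2)$$
on the same domain, the case $b=0$ being obtained by continuity.
\msn
{\bf 3.3.~Example~I.} Assume $0<\be<\al\les1$ and $\al>\frac12$. Let $e\ges0$ be the smallest integer with $\wt(y^e)\ges\be$. Then $y^ef^{-\be}\in F_0\M(\be Z)$ by (3.1.1), so that
$$g:=f^{2k+\be}\,\dd_x^{2k}(y^ef^{-\be})\in I_{2k}(\be Z).$$
For $m:=gf^{-k-\al}$ we have
$$\wt(m)=\wt(y^e)-\al\les\max\bigl(\be,\tfrac12\bigr)+\tfrac1d-\al,$$
which is less than $-\frac kd$ for $d\gg0$. The integral of $m(x,1)$ is (3.2.1) with $a=\al-\be-k$ and $b=\be$. Here $a+b+k=\al>\frac12$. The integral does not vanish, since $a$ is not an integer and $b>0$. By Lemma~3.1 we conclude that
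$$I_{2k}(\be Z)\not\subset I_k(\al Z)\quad(d\gg0).\leqno(3.3.1)$$
\msn
{\bf 3.4.~Example~II.} Assume $\frac12<\al<\be\les1$ and $k\ges1$. Since $\wt(x)>1$, we have
$$g:=f^{2k-1+\be}\,\dd_x^{2k-1}(xf^{-\be})\in I_{2k-1}(\be Z).$$
The weight of $m:=gf^{-k-\al}$ is $\frac12+\frac1d-\al$, which is again less than $-\frac kd$ for $d\gg0$. The integral of $m(x,1)$ is (3.2.2) with $a=\al-\be-k+1$ and $b=\be-1$. Here $a+b+k=\al>\frac12$. The integral does not vanish, since $a$ is not an integer and $b+1>0$. Hence
$$I_{2k-1}(\be Z)\not\subset I_k(\al Z)\quad(d\gg0).\leqno(3.4.1)$$
(The last factor of $(a)_k$ is $\al-\be$. So the integral vanishes for $\be=\al$, as Theorem~1 requires.)
\msn
{\bf 3.5.~Proof of Theorem~3\,(ii).} The inequality $l+\be<2k+\al$ means $l\les2k$ if $\be<\al$, and $l\les2k-1$ if $\be>\al$. By Theorem~1, the ideal $I_l(\be Z)$ contains $I_{2k}(\be Z)$ in the first case and $I_{2k-1}(\be Z)$ in the second. The assertion then follows from (3.3.1) and (3.4.1). This completes the proof of Theorem~3.
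\msn
{\bf Remark~3.5a.} For the cusp $f=x^2+y^3$ and $\frac56<\al\les1$, we have by \cite{MP2} or (3.1.1)
$$\aligned&I_0(\al Z)=(x,y),\qquad I_1(\al Z)=(x^2,xy,y^3),\\&I_2(\al Z)=\bigl(x^3,\,x^2y^2,\,xy^3,\,y^4-(2\al{+}1)x^2y\bigr).\endaligned$$
The partial derivatives of the last generator are $-2(2\al{+}1)xy$ and $4y^3-(2\al{+}1)x^2$. They lie in $I_1(\al Z)$, in agreement with Theorem~2.
\msn
{\bf Remark~3.5b.} For the node $f=xy$ with $\al=1$, we have $I_k(Z)=(x,y)^k$ and $\alt_{Z,0}=1$, see \cite{MP1}. So (5) is an equality for every $k$. This example also shows that the vector field in Theorem~2 cannot be replaced by an arbitrary differential operator of order two.

\end{document}
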